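\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Shrinking Solitons]{On Radial Curvature and the Rigidity of Shrinking Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen and Wylie proved that a noncompact shrinking gradient soliton of
cohomogeneity one is rigid if it has bounded curvature, nonnegative Ricci
curvature, and nonnegative radial curvature. First we show that the last of
these three conditions is enough. Next we replace the symmetry by convergence
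of the scalar curvature at infinity, and allow negative radial curvatures.
Finally we prove, with no further hypothesis, that every shrinking gradient
soliton with constant scalar curvature $(n-2)\lambda$ is rigid. Together with
recent work of others this proves Cao's conjecture in dimension six.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how much symmetry and curvature are really needed to make
a noncompact shrinking soliton rigid. By a \emph{shrinking soliton} we mean a
complete connected Riemannian manifold $(M^n,g)$, $n\geq 2$, with a function
$f$ such that
\begin{equation*}
\Ric+\Hess f=\lambda g,\qquad \lambda>0.
\end{equation*}
It is \emph{rigid} when it is a quotient of $N\times\mathbb{R}^k$, with $N$
Einstein and $f=\frac{\lambda}{2}|x|^2$ up to a constant. Its \emph{radial
curvatures} are the sectional curvatures $\sec(E,\nabla f)$. We call it
\emph{rectifiable} when $d|\nabla f|^2\wedge df=0$. This holds whenever $f$ is
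a function of a distance function, which is the definition used in
\cite{PW-symmetry}. In particular it holds if $f$ is invariant under an
isometric action of cohomogeneity one.

Petersen and Wylie \cite{PW-symmetry} proved that a noncompact rectifiable
shrinking soliton is rigid provided that its curvature is bounded, $\Ric\geq0$,
and $\sec(E,\nabla f)\geq0$. First we remove two of these assumptions.

\begin{theorem}\label{rectifiable}
Every noncompact rectifiable shrinking soliton with $\sec(E,\nabla f)\geq0$ is
rigid.
\end{theorem}

The cohomogeneity one examples of Feldman, Ilmanen, and Knopf \cite{FIK} show
that some curvature assumption has to remain.

Next we remove the symmetry. Munteanu and Wang \cite{MW} showed that a
noncompact shrinking soliton with $\sec\geq0$ is a quotient of the product of a
compact soliton and a Euclidean space. Li--Ni and Wu--Wu extended this to
nonnegative second intermediate Ricci curvature (see \cite{Shi-Xu} for
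references and a new proof). Cai \cite{Cai} had obtained rigidity from bounded
nonnegative sectional curvature and a decay condition on $\nabla\Ric$. All of
these results restrict the curvature of every plane. Ours restricts only the
Ricci curvature and the radial planes, and only near infinity.

\begin{theorem}\label{nosymmetry}
Let $(M,g,f)$ be a noncompact shrinking soliton with bounded curvature. Assume
that, for some constant $C\geq0$, outside a compact set we have
\begin{equation}\label{pinch}
\Ric\geq0\quad\text{and}\quad
|\nabla f|^2\sec(E,\nabla f)\geq-C\,\Ric(\nabla f,\nabla f).
\end{equation}
Then $M$ is rigid if and only if $\scal$ has a limit along some end. When $C=0$
it is enough that $|\nabla\scal|\to0$ at infinity.
\end{theorem}

The constant $C$ is arbitrary. For instance, the second inequality in
\eqref{pinch} holds with $C=n-3$ if $\sum_i\sec(E_i,\nabla f)\geq0$ for all
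orthonormal $E_1,\dots,E_{n-2}$ perpendicular to $\nabla f$. The condition at
infinity cannot be omitted. Indeed the Koiso--Cao soliton $N^4$
\cite{Cao,Koiso} is compact, is not Einstein, and has $\Ric>0$, so
$N\times\mathbb{R}$ satisfies \eqref{pinch} for large $C$ but is not rigid. In
two cases the condition is automatic.

\begin{corollary}\label{automatic}
A noncompact shrinking soliton with bounded curvature that satisfies
\eqref{pinch} outside a compact set is rigid if it is rectifiable, or if $n=4$
and $C=0$.
\end{corollary}

Finally we consider removing the radial assumption altogether. Solitons with
constant scalar curvature are rectifiable and include the homogeneous ones,
which are rigid by \cite{PW-symmetry}. H.-D. Cao has conjectured that all
shrinking solitons with constant scalar curvature are rigid. Fern\'andez-L\'opez
and Garc\'{\i}a-R\'{\i}o \cite{FLGR} showed that the constant lies in
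$\{0,\lambda,\dots,n\lambda\}$ and that the values $n\lambda$ and
$(n-1)\lambda$ give rigidity. We settle the next value in all dimensions.

\begin{theorem}\label{constant}
Every shrinking soliton with $\scal\equiv(n-2)\lambda$ is rigid.
\end{theorem}

This was known for $n=4$ by Cheng and Zhou \cite{Cheng-Zhou}, and for $n=5$ by
Li, Ou, Qu, and Wu \cite{LOQW} and Hor\'acio \cite{Horacio}. Those proofs use
the low dimension of the level sets of $f$, while ours uses their Laplace
spectrum. Cao's conjecture is also known for K\"ahler solitons \cite{HLOWZ}, and
when the minimum set of $f$ is totally geodesic \cite{LLOQWZ}; see also
\cite{LQW}. Using \cite{LLOQWZ}, Hor\'acio \cite[Corollary 1.3]{Horacio} proved
that all shrinking solitons with constant scalar curvature at most $3\lambda$
are rigid. In dimension six this left only $\scal=4\lambda$. Combining these two
preprints with \cite{FLGR} and Theorem \ref{constant} gives the following.

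\begin{corollary}
A shrinking soliton with constant scalar curvature is rigid, except possibly
when $4\lambda\leq\scal\leq(n-3)\lambda$. In particular Cao's conjecture holds
in all dimensions $n\leq6$.
\end{corollary}

We do not decide the remaining range. Nor do we know whether $\Ric\geq0$ alone
makes a noncompact rectifiable shrinking soliton rigid. This is related to the
open question of whether shrinking solitons with $\Ric>0$ are compact, see
\cite{Shi-Xu}.

\section{Rectifiability}

In this section we collect the facts used throughout and prove Theorem
\ref{rectifiable}.

From now on we scale so that $\lambda=\frac12$ and add a constant to $f$ so that
$\scal+|\nabla f|^2=f$. We write
\begin{equation*}
S_f=\nabla\nabla f=\tfrac12I-\Ric,\qquad K(E)=R(E,\nabla f)\nabla f,\qquad
\Delta_f=\Delta-D_{\nabla f}.
\end{equation*}
The following identities are standard, see \cite{PW-rigidity}:
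\begin{gather}
\Delta f=\tfrac n2-\scal,\qquad \nabla\scal=2\Ric(\nabla f),\qquad
D_{\nabla f}\scal=2\tr K,\label{first}\\
\Delta_f\scal=2\tr(\Ric\circ S_f),\label{laplace}\\
\nabla_{\nabla f}\Ric=K-\Ric\circ S_f+\tfrac12\nabla\nabla\scal.\label{transport}
\end{gather}
We also use that $\scal\geq0$ \cite{Chen}, and that $f$ grows quadratically
while volume grows at most polynomially \cite{Cao-Zhou}. Thus $f$ is proper,
$\int_Mfe^{-f}<\infty$, and the flow $\varphi_s$ of $\nabla f$ is complete.

Petersen and Wylie \cite[Theorem 1.2]{PW-rigidity} proved that a gradient
soliton is rigid if and only if $\scal$ is constant and $K=0$. Since $g$ and $f$
are real analytic \cite{Kotschwar}, their criterion can be checked locally.

\begin{proposition}\label{local}
A shrinking soliton is rigid if $\scal$ is constant and $K=0$ on some nonempty
open set.
\end{proposition}

To exploit rectifiability we need an end that is foliated by parallel level sets
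all the way down to a critical level.

\begin{lemma}\label{collar}
A noncompact rectifiable shrinking soliton contains an open set
$\Omega=(0,\infty)\times\Sigma$, with $\Sigma$ closed and connected, on which
$g=dr^2+g_r$ and $f=h(r)$. Here $h'>0$ and $h'(r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Where $\nabla f\neq0$ the form $df/|\nabla f|$ is closed. So
$\nu=\nabla f/|\nabla f|$ is locally the gradient of a distance function of
which $f$ is a function.

Pick a regular value $c>\max\{\frac n2,\min f\}$ and a ray $\gamma$ with
$d(\gamma(t),\{f\leq c\})=t$. Let $\Sigma$ be the component of $\{f=c\}$
containing $\gamma(0)$, and put $\gamma_p(t)=\exp_p(t\nu)$ for $p\in\Sigma$.
Then $\gamma$ is one of these geodesics. For small $t$ we have
\begin{equation*}
f(\gamma_p(t))=h(t),\qquad \nabla f|_{\gamma_p(t)}=h'(t)\dot\gamma_p(t),
\end{equation*}
with $h$ independent of $p$. By analyticity this holds for all
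$t\in\mathbb{R}$.

As $\Sigma$ has no focal points along the ray, $t$ defines a smooth distance
function near each point of $\gamma$, and there $\Delta f=h''+h'\Delta t$. If
$h'(t)=0$ for some $t>0$, then $\scal=f$ at $\gamma(t)$, so
$h''(t)=\frac n2-h(t)<0$. Thus every critical point of $h$ in $(0,\infty)$ is a
strict local maximum. Since $h\to\infty$ there are none.

Let $(a,\infty)$ be the maximal interval containing $0$ on which $h'>0$. On it
the $\gamma_p$ are integral curves of $\nu$, so they sweep out an open set
$(a,\infty)\times\Sigma$ with metric $dt^2+g_t$. If $a=-\infty$, then the part
where $t\leq0$ would be an unbounded subset of $\{f\leq c\}$. Hence $a$ is
finite, $h'(a)=0$, and we let $r=t-a$.
\end{proof}

The tensor $e^{-f}\Ric$ is divergence free by \eqref{first}. Shi and Xu
\cite{Shi-Xu} pair it with a convex Busemann function to reprove \cite{MW}. We
pair it with $r$, after observing that $\Ric\geq0$ comes for free.

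\begin{proof}[Proof of Theorem \ref{rectifiable}]
Work on $\Omega$, and let $S_r=\nabla\nabla r$ be the shape operator of the
level sets $\Sigma_r$. It solves
\begin{equation*}
\nabla_{\nabla r}S_r+S_r^2=-K/(h')^2\leq0
\end{equation*}
and is smooth for all $r\in(0,\infty)$. A negative eigenvalue would blow up in
finite time as $r$ increases. An eigenvalue larger than $1/r$ would blow up
before $r$ decreases to $0$. Therefore $0\leq S_r\leq1/r$.

We have $\Ric(\nabla r)=\rho\nabla r$ with $\rho=\frac12-h''$, and $\rho\geq0$
as $K\geq0$. Hence $h'\leq r/2$, and on $T\Sigma_r$
\begin{equation*}
\Ric=\tfrac12I-h'S_r\geq0.
\end{equation*}
It follows that
\begin{equation*}
\dv\left(e^{-f}\Ric(\nabla r)\right)=e^{-f}\tr(\Ric\circ S_r)\geq0,
\end{equation*}
so the nonnegative function $\rho(r)e^{-h(r)}\vol\Sigma_r$ is nondecreasing. It
is also integrable over $(0,\infty)$, because $\rho\leq\scal\leq f$. Thus
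$\rho=0$. This gives $K=0$ on $\Omega$, and shows that $\scal=h-(h')^2$ is
constant there. Proposition \ref{local} finishes the proof.
\end{proof}

\section{Scalar Curvature at Infinity}

In this section we prove Theorem \ref{nosymmetry} and Corollary
\ref{automatic}. As in \cite{PW-symmetry} the aim is to use \eqref{laplace} near
infinity. Without symmetry we cannot show that $\Ric\leq\frac12$ there. Instead
we show that the excess of $\Ric$ over $\frac12$ enters \eqref{laplace} only
quadratically.

Assume that the curvature is bounded. By Shi's estimates so are all of its
derivatives. Choose $t_0>\sup\scal+1$ such that \eqref{pinch} holds on
$\{f>t_0\}$. There $D_{\nabla f}f=f-\scal>1$, so each component of $\{f>t_0\}$
is a cylinder over a closed connected manifold and is preserved by $\varphi_s$
for $s\geq0$. These components are the ends of $M$. On them $\tr K\geq0$ and
$K\geq-C(\tr K)I$.

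Let $x_1,\dots,x_n$ be the eigenvalues of $\Ric$, and put
\begin{equation*}
Y=\sum_i\left(x_i-\tfrac12\right)_+.
\end{equation*}
Let $\omega$ be the $\frac12$-periodic function with $\omega(x)=x(\frac12-x)$ on
$[0,\frac12]$.

\begin{lemma}\label{algebra}
Wherever $\Ric\geq0$ we have
\begin{equation*}
\tr(\Ric\circ S_f)\geq\omega(\scal-Y)-\tfrac12Y-Y^2.
\end{equation*}
\end{lemma}

\begin{proof}
The function $\omega$ is subadditive, since it is a concave nondecreasing
function of the distance to $\frac12\mathbb{Z}$ that vanishes at $0$. Write
$y_i=(x_i-\frac12)_+$. Then $x_i-y_i\in[0,\frac12]$ and
\begin{equation*}
x_i\left(\tfrac12-x_i\right)=\omega(x_i-y_i)-\tfrac12y_i-y_i^2.
\end{equation*}
Now sum over $i$.
\end{proof}

\begin{lemma}\label{excess}
At every point $p$ with $f(p)>t_0$,
\begin{equation*}
Y(p)\leq n\int_0^\infty e^{-s/2}
\left(C\tr K+\tfrac12|\Hess\scal|\right)(\varphi_s(p))\,ds.
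\end{equation*}
\end{lemma}

\begin{proof}
Let $y(s)=\max_i(x_i-\frac12)_+$, evaluated at $\varphi_s(p)$. This is a bounded
locally Lipschitz function. Suppose that it is positive and differentiable at
$s$, and let $v$ be a unit eigenvector for the largest eigenvalue. By
\eqref{transport},
\begin{align*}
y'&=g(K(v),v)+y\left(\tfrac12+y\right)+\tfrac12\Hess\scal(v,v)\\
&\geq\tfrac12y-C\tr K-\tfrac12|\Hess\scal|.
\end{align*}
The inequality also holds almost everywhere on $\{y=0\}$, where $y'=0$. Multiply
by $e^{-s/2}$, integrate over $[0,\infty)$, and use $Y\leq ny$.
\end{proof}

We also need a weight that is almost increasing under the flow and is strongly
subharmonic at the edge of its support.

\begin{lemma}\label{weight}
Suppose that $\scal\to\sigma$ along an end $U$. Put $r=2\sqrt f$,
$a=\frac n2-\sigma+\frac18$, and $q=L/(r-L)^2$. Let
\begin{equation*}
w=r^{-2a}\exp\left(-\frac{L}{r-L}\right)\quad\text{on }U\cap\{r>L\},
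\end{equation*}
and $w=0$ elsewhere. If $L$ is large, then $(1+q^2)w$ is integrable and
\begin{gather}
\dv(w\nabla f)\geq-\tfrac14w,\label{w1}\\
\Delta w+\tfrac12w\geq\tfrac14(1+q^2)w,\qquad
w+|\nabla w|+|\Hess w|\leq c_n(1+q^2)w.\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
As $r\to\infty$ on $U$ we have
\begin{equation*}
\dv\left(r^{-2a}\nabla f\right)
=\left(\tfrac n2-\scal-a|\nabla f|^2/f\right)r^{-2a}
=\left(-\tfrac18+o(1)\right)r^{-2a}.
\end{equation*}
The divergence theorem on $U\cap\{L\leq r\leq T\}$ therefore bounds
$\int r^{-2a}$ by a multiple of the flux through $r=L$, independently of $T$.
This gives the integrability. It also gives \eqref{w1}, because the exponential
factor increases with $r$.

Write $w=W(r)$. Then
\begin{equation*}
(\log W)'=q-\frac{2a}{r},\qquad
(\log W)''=-\frac{2q^{3/2}}{\sqrt L}+\frac{2a}{r^2}.
\end{equation*}
Moreover $|\nabla r|^2=1-\scal/f$ and $|\Hess r|=O(1/r)$. Hence
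\begin{equation*}
\Hess w=q^2w\,dr^2+O(L^{-1/2})(1+q^2)w,
\end{equation*}
and \eqref{w2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nosymmetry}]
Rigid solitons have constant scalar curvature. Conversely assume that
$\scal\to\sigma$ along an end $U$, and put $u=\sigma-\scal$. By \eqref{first},
\begin{equation}\label{u}
D_{\nabla f}u=-2\tr K\leq0,\qquad
u(p)=2\int_0^\infty\tr K(\varphi_s(p))\,ds\geq0
\end{equation}
on $U$. Since $u\to0$ and all of its derivatives are bounded, interpolation
along geodesics shows that all of its derivatives tend to $0$ along $U$. Define
\begin{equation*}
z(p)=\int_0^\infty e^{-s/2}|\Hess u|(\varphi_s(p))\,ds.
\end{equation*}
Lemma \ref{excess} and \eqref{u} give $Y\leq\frac n2(Cu+z)$. In particular
$Y\to0$.

We claim that far out in $U$
\begin{equation*}
\tr(\Ric\circ S_f)\geq\tfrac12u-2u^2-3Y^2.
\end{equation*}
If $2\sigma\in\mathbb{Z}$, this follows from Lemma \ref{algebra}, because
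$\omega(\sigma-u-Y)=\frac12(u+Y)-(u+Y)^2$ when $u+Y\leq\frac12$. Otherwise the
lower bound in that lemma tends to $\omega(\sigma)>0$, and the claim is clear.
Using \eqref{u} and \eqref{laplace} we get
\begin{equation*}
\Delta u\leq\Delta_fu\leq-u+(4+3n^2C^2)u^2+3n^2z^2.
\end{equation*}
So far out in $U$
\begin{equation}\label{helmholtz}
\Delta u+\tfrac12u\leq3n^2z^2.
\end{equation}

Now take $w$ as in Lemma \ref{weight}. The integrations by parts below are valid
since $M$ is complete, $(1+q^2)w$ is integrable, and $u$ has bounded
derivatives. By \eqref{w2} and \eqref{helmholtz},
\begin{equation*}
\tfrac14\int u(1+q^2)w\leq\int\left(\Delta u+\tfrac12u\right)w
\leq3n^2\int z^2w.
\end{equation*}
Inequality \eqref{w1} implies
$\varphi_s^*(w\,d\!\vol)\geq e^{-s/4}w\,d\!\vol$ for $s\geq0$. Together with the
Cauchy--Schwarz inequality this yields
\begin{equation*}
\int z^2w\leq2\int_0^\infty e^{-s/2}
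\left(\int\left(|\Hess u|^2\circ\varphi_s\right)w\right)ds
\leq8\int|\Hess u|^2w.
\end{equation*}
Finally, integrating by parts twice and using \eqref{w2},
\begin{equation*}
\int|\Hess u|^2w=\int u\,\dv\dv(w\Hess u)\leq\varepsilon(L)\int u(1+q^2)w.
\end{equation*}
Here $\varepsilon(L)$ is a dimensional constant times the supremum of
$|\nabla^2u|+|\nabla^3u|+|\nabla^4u|$ over $U\cap\{r\geq L\}$, so it tends to
$0$ as $L\to\infty$. For large $L$ the last three displays force $u=0$ on
$U\cap\{r>L\}$. There $\tr K=0$, so \eqref{pinch} gives $K\geq0$ and hence
$K=0$. By Proposition \ref{local} the soliton is rigid.

It remains to treat the case where $C=0$ and $|\nabla\scal|\to0$. Then
$\Hess\scal\to0$ by interpolation, and $Y\to0$ by Lemma \ref{excess}. On the
other hand \eqref{first} and \eqref{laplace} show that
\begin{equation*}
\tr(\Ric\circ S_f)=\tfrac12\Delta\scal-\tr K\leq o(1).
\end{equation*}
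Lemma \ref{algebra} now gives $\omega(\scal)\to0$, so the distance from $\scal$
to $\frac12\mathbb{Z}$ tends to $0$. As $U\cap\{f>t\}$ is connected for each end
$U$ and each $t\geq t_0$, the scalar curvature has a limit along $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{automatic}]
In the rectifiable case $\scal$ is a bounded function of $r$ on the end given by
Lemma \ref{collar}. It is eventually nondecreasing by \eqref{first}, so it has a
limit.

When $n=4$ and $C=0$ we must show that $|\nabla\scal|(p_i)\to0$ whenever
$p_i\to\infty$. The Ricci flow $g(t)=-t\varphi_s^*g$, $t=-e^{-s}$, has curvature
$O(1/|t|)$ and is $\kappa$-noncollapsed \cite{Naber}. So a subsequence of the
flows based at $p_i$ converges smoothly. Consider
$r_t=2\sqrt{-t\,f\circ\varphi_s}$. On compact time intervals we have
$|\nabla r_t|\to1$, $\Hess r_t\to0$, and $\partial_tr_t\to0$ at infinity. Thus
$r_t-r_{-1}(p_i)$ subconverges to a function that splits the limit flow as
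$\mathbb{R}\times X^3$.

The factor $X$ is a noncollapsed ancient solution of Type I, and has $\sec\geq0$
by \cite{Chen}. By Ni \cite{Ni} in the compact case and Zhang \cite{Zhang} in
the noncompact case, its universal cover is flat, a round sphere, or a round
cylinder. In each case its scalar curvature is constant in space, which proves
the claim.
\end{proof}

\section{Constant Scalar Curvature}

In this section we prove Theorem \ref{constant}. We show that the low
eigenvalues of the rescaled level sets of $f$ are bounded and nondecreasing, and
that their sum would grow without bound unless it is eventually constant.

Assume that $\scal=\frac{n-2}{2}$. Then $\Delta f=1$, so $M$ is noncompact. The
function $r=2\sqrt{f-\scal}$ is proper, has minimum $0$, and satisfies
$|\nabla r|=1$ where $r>0$. Fix a component $\Sigma$ of $\{r=1\}$. The flow of
$\nabla r$ gives an open subset $(0,\infty)\times\Sigma$ of $M$ on which
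$g=dr^2+g_r$. On $\Sigma$ define
\begin{equation*}
\tau=\log r,\qquad \bar g=r^{-2}g_r,\qquad Q=rS_r,\qquad P=I-Q,
\end{equation*}
where $S_r$ is the shape operator of the level sets. A dot denotes
$\partial_\tau$. The tensor $Q$ is also the starting point of the
five-dimensional argument in \cite{Horacio}, which likewise ends by showing that
$Q$ is a projection.

\begin{proposition}\label{structure}
We have $0\leq\Ric\leq1$ on $M$. On $\Sigma$ we have
\begin{gather}
\tr Q=|Q|^2=1,\qquad \dv Q=0,\qquad 0\leq P\leq2,\label{Q}\\
\dot{\bar g}=-2\bar g(P\,\cdot,\cdot),\qquad
\dot P=\tfrac12r^2P-\Ric_{\bar g},\label{evolution}
\end{gather}
where $\Ric_{\bar g}$ is the Ricci endomorphism of $\bar g$. Moreover
$d\!\vol_{g_r}=r\,d\!\vol_{g_1}$, so the normalized volume measure $\mu$ of
$\bar g$ does not depend on $\tau$.
\end{proposition}

\begin{proof}
The operator $2S_f$ fixes $\nabla r$ and equals $Q$ on the level sets. Thus
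$\Ric(\nabla r)=0$, and $\Ric=\frac12P$ on the level sets. We know that
$\tr S_f=1$, and \eqref{laplace} gives $|S_f|^2=\frac12\tr S_f$. Hence
$\tr Q=|Q|^2=1$. The eigenvalues of $Q$ then lie in $[-1,1]$, which bounds $P$.
It also bounds $\Ric$ on the dense set $\{r>0\}$, as $\Sigma$ was an arbitrary
component.

The mean curvature $\tr S_r=1/r$ is constant on each level. This gives the
volume form and, by the Codazzi equation, $\dv Q=0$. The formula for
$\dot{\bar g}$ is $\partial_rg_r=2g_r(S_r\cdot,\cdot)$. Finally the Gauss and
Riccati equations give
\begin{equation*}
\Ric_{g_r}=\tfrac12P+\partial_rS_r+(\tr S_r)S_r=\tfrac12P+r^{-2}\dot Q,
\end{equation*}
which is the formula for $\dot P$.
\end{proof}

Let $0=\Lambda_0<\Lambda_1(\tau)\leq\Lambda_2(\tau)\leq\cdots$ be the
eigenvalues of $-\Delta_{\bar g}$. The metric $\bar g$ is nonincreasing and
$\mu$ is fixed, so by the min-max principle each $\Lambda_j$ is nondecreasing.

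\begin{lemma}\label{bounded}
The function $\Lambda_1(\tau)$ is bounded.
\end{lemma}

\begin{proof}
First we show that all balls in $M$ satisfy
\begin{equation}\label{volume}
\vol B(x,\ell)\leq c_n\ell^2\qquad\text{for }\ell\geq1.
\end{equation}
We use Hamilton's argument for the distortion of distances
\cite[Section 17]{Hamilton}. Since $\Ric\leq1$, the second variation formula
with a cutoff that is linear on unit intervals at the two ends gives
$\int_\gamma\Ric(\dot\gamma,\dot\gamma)\leq2n$ for every minimal geodesic
$\gamma$. So the upper right derivative of
$D(s)=d(\varphi_{-s}(x),\varphi_{-s}(y))$ is at most
\begin{equation*}
-\int_\gamma\Hess f(\dot\gamma,\dot\gamma)\leq-\tfrac12D+2n,
\end{equation*}
and $D(s)\leq e^{-s/2}D(0)+4n$. When $e^{s/2}=\ell$, the map $\varphi_{-s}$
therefore sends $B(x,\ell)$ into a ball of radius $4n+1$. It multiplies volume
by $e^{-s}=\ell^{-2}$, because $\Delta f=1$. As $\Ric\geq0$, volume comparison
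proves \eqref{volume}.

Now fix $p\in\Sigma$ and $\varepsilon\in(0,1)$, and assume that
$r\geq1/\varepsilon$. Let $B$ be the $\bar g(\tau)$-ball of radius $\varepsilon$
about $p$. The set $[r,(1+\varepsilon)r]\times B$ lies in a ball of radius
$2\varepsilon r$ in $M$, and its volume is at least
$\varepsilon r^2\mu(B)\vol(\Sigma,g_1)$. By \eqref{volume} we can choose
$\varepsilon$, independently of $\tau$, so that $\mu(B)\leq\frac12$.

Consider $\psi=\min\{d_{\bar g(\tau)}(p,\cdot),\varepsilon\}$. It is
$1$-Lipschitz and equals $\varepsilon$ on a set of measure at least $\frac12$.
Since $\bar g(\tau)\leq\bar g(0)$, it is at most $\varepsilon/2$ on the
$\bar g(0)$-ball of radius $\varepsilon/2$ about $p$, whose measure $\mu_0>0$ is
independent of $\tau$. So $\psi$ has variance at least $\mu_0\varepsilon^2/8$,
and $\Lambda_1\leq8/(\mu_0\varepsilon^2)$ for all large $\tau$.
\end{proof}

From here on gradients, norms, and Hessians refer to $\bar g$, and integrals are
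over $(\Sigma,\mu)$. The main observation is a variant of the Lichnerowicz
argument in which the divergence free tensor $Q$ replaces the metric. Since
$|Q|=1$, it makes $\Sigma$ behave as if it were one-dimensional.

\begin{lemma}\label{bochner}
If $-\Delta_{\bar g}\psi=\Lambda\psi$ and $\int\psi^2=1$, then
\begin{equation*}
\int\Ric_{\bar g}(\nabla\psi,\nabla\psi)\leq2\Lambda\beta,\qquad
\text{where }\ \beta=\int\langle P\nabla\psi,\nabla\psi\rangle.
\end{equation*}
\end{lemma}

\begin{proof}
As $\dv Q=0$,
\begin{equation*}
-\int\psi\langle Q,\Hess\psi\rangle
=\int\langle Q\nabla\psi,\nabla\psi\rangle=\Lambda-\beta.
\end{equation*}
Since $|Q|=1$, the Cauchy--Schwarz inequality gives
$\int|\Hess\psi|^2\geq(\Lambda-\beta)^2$. By Bochner's formula
\begin{equation*}
\int\Ric_{\bar g}(\nabla\psi,\nabla\psi)=\Lambda^2-\int|\Hess\psi|^2
\leq2\Lambda\beta.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
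Let $\Lambda_j(\infty)\in(0,\infty]$ be the limit of $\Lambda_j(\tau)$. By Lemma
\ref{bounded} the limit $\Lambda_1(\infty)$ is finite, while
$\Lambda_j(\infty)\geq\Lambda_j(0)\to\infty$ as $j\to\infty$. So there is a
largest $J$ with $\Lambda_J(\infty)=\Lambda_1(\infty)$. For some $\delta>0$ and
all large $\tau$ we then have
\begin{equation}\label{gap}
\Lambda_{J+1}\geq(1+\delta)\Lambda_J.
\end{equation}
We study the bounded function $\Theta=\Lambda_1+\dots+\Lambda_J$.

Let $\mathcal{E}(\psi,\chi)=\int\langle\nabla\psi,\nabla\chi\rangle$. If $\psi$
does not depend on $\tau$, then $\partial_\tau\nabla\psi=2P\nabla\psi$. So
\eqref{evolution} gives
\begin{align*}
\dot{\mathcal{E}}(\psi,\chi)&=2\int\langle P\nabla\psi,\nabla\chi\rangle,\\
\ddot{\mathcal{E}}(\psi,\psi)&=r^2\int\langle P\nabla\psi,\nabla\psi\rangle
-2\int\Ric_{\bar g}(\nabla\psi,\nabla\psi)+4\int|P\nabla\psi|^2.
\end{align*}
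The operators $-\Delta_{\bar g}$ form a smooth self-adjoint family on the fixed
space $L^2(\mu)$. By \eqref{gap} the function $\Theta$ and the orthogonal
projection $\Pi$ onto the eigenspaces of $\Lambda_1,\dots,\Lambda_J$ are smooth
for large $\tau$. At a given $\tau$ let $\psi_j$ be an orthonormal eigenbasis,
and put $\beta_i=\int\langle P\nabla\psi_i,\nabla\psi_i\rangle\geq0$. The
standard perturbation formulas \cite{Kato} read
\begin{align}
\dot\Theta&=\sum_{i=1}^J\dot{\mathcal{E}}(\psi_i,\psi_i)
=2\sum_{i=1}^J\beta_i,\notag\\
\ddot\Theta&=\sum_{i=1}^J\ddot{\mathcal{E}}(\psi_i,\psi_i)
-2\sum_{i=1}^J\sum_{j>J}
\frac{\dot{\mathcal{E}}(\psi_i,\psi_j)^2}{\Lambda_j-\Lambda_i},\notag\\
\dot\Pi&=\sum_{i=1}^J\sum_{j>J}
\frac{\dot{\mathcal{E}}(\psi_i,\psi_j)}{\Lambda_i-\Lambda_j}
(\psi_i\otimes\psi_j+\psi_j\otimes\psi_i).\label{projection}
\end{align}
The constant eigenfunction does not appear since
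$\dot{\mathcal{E}}(\cdot,1)=0$.

Lemma \ref{bochner} shows that
$\ddot{\mathcal{E}}(\psi_i,\psi_i)\geq(r^2-4\Lambda_i)\beta_i$. The vector
fields $\nabla\psi_j/\sqrt{\Lambda_j}$, $j\geq1$, are orthonormal in $L^2$. So
\eqref{gap}, Bessel's inequality, and $P^2\leq2P$ give, for $i\leq J$,
\begin{equation*}
\sum_{j>J}\frac{\dot{\mathcal{E}}(\psi_i,\psi_j)^2}{\Lambda_j-\Lambda_i}
\leq\left(1+\delta^{-1}\right)4\int|P\nabla\psi_i|^2
\leq8\left(1+\delta^{-1}\right)\beta_i.
\end{equation*}
Altogether
\begin{equation*}
\ddot\Theta\geq
\left(\tfrac12r^2-2\Lambda_1(\infty)-8\left(1+\delta^{-1}\right)\right)\dot\Theta.
\end{equation*}
Thus $\ddot\Theta\geq\dot\Theta\geq0$ on some interval $(\tau_1,\infty)$. Since
$\Theta$ is bounded, $\dot\Theta$ must vanish on this interval.

As $P\geq0$, it follows that $P\nabla\psi_i=0$ for $i\leq J$ and $\tau>\tau_1$.
By \eqref{projection} the range of $\Pi$ is then independent of $\tau$. Fix a
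nonzero function $\psi$ in it. We have $P\nabla\psi=0$ for all $\tau>\tau_1$, so
the vector field $V=\nabla\psi$ is independent of $\tau$ and $QV=V$. On the
nonempty open set where $d\psi\neq0$, the condition $|Q|=1$ now forces $Q$ to be
the orthogonal projection onto $V$:
\begin{equation*}
Q=\frac{d\psi\otimes V}{d\psi(V)}.
\end{equation*}
Hence $Q^2=Q$ and $\dot Q=0$ there. This means that $S_r=Q/r$ solves
$\partial_rS_r+S_r^2=0$, so the radial curvatures vanish on an open subset of
$M$. By Proposition \ref{local} the soliton is rigid.
\end{proof}

\end{document}
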